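\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath,a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\ebox}{\hfill $\Box$\medskip}
\newcommand{\pr}{\noindent{\bf Proof.}\ }
\newcommand{\veps}{\varepsilon}
\newcommand{\PG}{{\rm P\Gamma L}}
\newcommand{\GF}{{\rm GF}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\pt}{{\rm pt}}
\newcommand{\ax}{{\rm ax}}
\newcommand{\lcm}{{\rm lcm}}

\begin{document}

\title{Orientably-regular maps on almost simple groups\\ with socle $\PSL(2,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We enumerate the orientably-regular maps and hypermaps whose automorphism group is any prescribed group between $\PSL(2,q)$ and $\PG(2,q)$, both in total and for each type. For the twisted linear fractional groups we also determine which types of maps occur, and prove that negative self-duality implies positive self-duality.

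\vskip 3mm
\noindent {\em Keywords:} Orientably-regular map; Hypermap; Almost simple group; Semilinear fractional group.
\end{abstract}

%------------------------------------------------
\section{Introduction}

A map on a closed oriented surface is {\em orientably-regular} if any arc of its underlying graph can be carried to any other by an orientation-preserving automorphism. The group $G$ of these automorphisms is then generated by a rotation $x$ about a vertex and a rotation $y$ about an incident face, with $xy$ an involution. The orders of $x$ and $y$ form the {\em type} of the map. By the theory developed in \cite{JS}, isomorphism classes of orientably-regular maps on a given finite group $G$ correspond to $\Aut(G)$-orbits of such generating pairs.

Dropping the condition on $xy$ leads to orientably-regular {\em hypermaps}, or regular dessins \cite{Jon}. Those of type $(\ell_1,\ell_2,\ell_3)$ on $G$ correspond to $\Aut(G)$-orbits of generating triples $(x_1,x_2,x_3)$ with $x_1x_2x_3=1$ and $x_i$ of order $\ell_i$. Maps are the case $\ell_3=2$.

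Among groups of Lie type, counts are available for the Suzuki groups \cite{DJ} and the small Ree groups \cite{Pie}. For groups with socle $\PSL(2,q)$ the results we know of cover the following cases:
\begin{itemize}
\item $\PSL(2,q)$ and $\PGL(2,q)$, for maps and hypermaps, in total and by type \cite{Hal,Mac,Sah,Dow,Adr,CPS};
\item the twisted linear fractional groups $M(r^2)$, for which Erskine, Hri\v{n}\'akov\'a and \v{S}ir\'a\v{n} \cite{EHS} found the total numbers of maps and of reflexible maps;
\item $\PG(2,2^n)$ with $n$ an odd prime, for which Feng, Pavl\'ikov\'a, \v{S}ir\'a\v{n}, Wang and Zhou \cite{Fe+} recently counted maps in total and by type.
\end{itemize}
Enumeration by type on $M(r^2)$ was left open in \cite{EHS}; the character table of this group was later computed in \cite{PS}.

In this paper we treat all the groups $G$ with $\PSL(2,q)\le G\le \PG(2,q)$ at once. If $q$ is prime, only the two groups in the first item arise, so we let $q=p^n$ with $p$ prime and $n\ge 2$. Suppose that $G$ induces a group of order $m$ of automorphisms of $\GF(q)$, generated by $\alpha$. Then $G$ is one of
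\[ \Sigma_m(q)=\PSL(2,q)\langle\alpha\rangle,\qquad \Pi_m(q)=\PGL(2,q)\langle\alpha\rangle,\qquad M_m(q)=\PSL(2,q)\langle g\alpha\rangle , \]
where $g\in \PGL(2,q){\setminus}\PSL(2,q)$. The last two families are defined for odd $p$ only, and the last one for even $m$ only. The group $M(r^2)$ of \cite{EHS} is $M_2(r^2)$.

As in \cite{EHS}, we first discard `singular' generators and then apply M\"obius inversion over subfields. As in \cite{Jon,Fe+}, types are controlled by the character formula of Frobenius. The new ingredient is an expression for singularity in terms of numbers of fixed points, valid for every subgroup of $\PG(2,q)$. It makes the M\"obius function of the subgroup lattice unnecessary.

Sections \ref{sec:pre} and \ref{sec:kinds} describe the elements of $\PG(2,q)$. Singular subgroups are studied in sections \ref{sec:sing} and \ref{sec:spec}, and non-singular triples are counted in section \ref{sec:count}. In section \ref{sec:type} we obtain an explicit formula for the number of hypermaps of every type on every $G$ (Theorem \ref{t:type}). In section \ref{sec:total} we derive the total numbers, which for maps read as follows.
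\bigskip

\noindent{\bf Theorem} {\sl Let $q=p^n$ with $n\ge 2$, and let $d=\gcd(2,q-1)$. For $u=p^e$ put
\[ a=u^2-3u+d+1,\qquad b=\frac{(u-1)(\sqrt u-1)}{d},\qquad a^{\pm}=\frac{u^2-3u+3+(-1)^{(u-1)/2}\pm 2}{4}\ , \]
except that $a^+=a$ if $p=2$. Up to isomorphism, the number of orientably-regular maps on a group $G$ as above is
\[ \frac{\varphi(m)}{n}\sum_{e\mid n}\mu(n/e)\,h_G(e)\ -\ \Delta\ , \]
where $\varphi$ and $\mu$ are the functions of Euler and M\"obius, and $h_G(e)$ is given by
\[ \begin{array}{ll|ccc}
G & n/e & m\ {\rm odd} & m\equiv 2\ ({\rm mod}\ 4) & m\equiv 0\ ({\rm mod}\ 4)\\ \hline
\Sigma_m(q) & {\rm odd} & a^+ & a^++2b+2 & a^++b+1\\
\Sigma_m(q) & {\rm even} & a & 3a & 2a\\
\Pi_m(q) & {\rm odd} & a-a^+ & a-a^+-a^-+2b & a-a^+-a^-\\
M_m(q) & {\rm odd} & & a^- & a^-+b
\end{array} \]
with $h_G(e)=0$ in the remaining cases. If $n=2$ and $p\equiv\pm2$ mod $5$ is odd, then $\Delta=3$ for $G=\Sigma_1(q)$ and $\Delta=7$ for $G=\Sigma_2(q)$. In all other cases $\Delta=0$.}
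\bigskip

\noindent The main theorem of \cite{EHS} is the entry for $M_2(q)$, where $a^-=(u-1)(u-2)/4$. Section \ref{sec:tw} works out the enumeration by type for this group and proves a statement on self-duality which was suggested by computations in \cite{EHS}. Section \ref{sec:rem} contains further remarks.

%------------------------------------------------
\section{The semilinear fractional groups}\label{sec:pre}

Up to the end of section \ref{sec:count}, $q=p^n$ is an arbitrary prime power. Let $F=\GF(q)$, $\Omega=F\cup\{\infty\}$ and $d=\gcd(2,q-1)$, and write
\[ S=\PSL(2,q),\qquad P=\PGL(2,q),\qquad \Gamma=\PG(2,q)=P\rtimes\langle\gamma\rangle , \]
where $\gamma:z\mapsto z^p$. An element of $P\alpha$, with $\alpha\in\langle\gamma\rangle$, is said to lie {\em over} $\alpha$, its {\em Galois part}. Its {\em sign} $\delta$ is $1$ if it lies in $S\alpha$ and $-1$ otherwise. Sign and Galois part identify $\Gamma/S$ with $Z_d\times\langle\gamma\rangle$. For $q\ge4$ we have $\Aut(S)=\Gamma$. Since $\Gamma/S$ is abelian, it follows that $\Aut(G)=\Gamma$ whenever $S\le G\le\Gamma$.

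By an {\em axis} we mean a binary quadratic form over $F$ with two distinct roots, taken up to scalar multiples. We identify it with its pair of roots in $\GF(q^2)\cup\{\infty\}$. A non-identity element of $P$ is either unipotent, of order $p$ and with a single fixed point, or semisimple, in which case its fixed points form an axis. We call this point or axis the {\em fixed set} of the element.

There are two $P$-orbits on axes. We label them by $\nu=+1$ if the roots lie in $\Omega$, and by $\nu=-1$ if not. The stabiliser of an axis in $\Gamma$ has the form $N_\nu=T_\nu\rtimes W_\nu$, with $T_\nu$ cyclic of order $q-\nu$. For $\nu=+1$ it consists of the mappings $z\mapsto \xi z^{\pm p^i}$ with $\xi\in F^*$. For $\nu=-1$, a linear fractional mapping over $\GF(q^2)$ takes the axis to $\{0,\infty\}$ and $\Omega$ to the set $\{z;\ z^{q+1}=1\}$. On this set $N_-$ consists of the mappings $z\mapsto \xi z^{p^i}$ with $\xi^{q+1}=1$ and $i\in Z_{2n}$.

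In both cases $T_\nu$ is the group of multiplications $z\mapsto\xi z$, denoted simply by $\xi$, and $W_\nu$ is the abelian group of power mappings. The group $W_\nu$ contains $\iota:z\mapsto z^{-1}$, and $N_\nu\cap P=T_\nu\langle\iota\rangle$ is dihedral. An element of $T_\nu$ has sign $1$ exactly when it is a square in $T_\nu$. The orbit of axes labelled $\nu$ has length $|P|/(2|T_\nu|)$.

\begin{lem}\label{l:90}
Let $g$ lie over $\alpha$, where $\alpha$ has order $m$, and let $q=r^m$. If $g^m=1$, then $g$ is $P$-conjugate to $\alpha$. In particular, $g$ has sign $1$, it fixes $r+1$ points of $\Omega$ and $r^2$ axes, and $C_P(g)\cong\PGL(2,r)$.
\end{lem}

\pr Lift $g$ to a semilinear mapping of $F^2$. The $m$-th power of the lift is a scalar commuting with the lift, and so lies in $\GF(r)$. The norm $F^*\to\GF(r)^*$ is onto, so we may rescale to make this scalar $1$. By Hilbert's Theorem 90 the lift then fixes a basis. Finally, $\alpha$ fixes precisely the points, axes and elements of $P$ defined over $\GF(r)$. \ebox

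%------------------------------------------------
\section{Kinds of elements}\label{sec:kinds}

Fix $\alpha$ of order $m$ and let $q=r^m$. For $g\in P\alpha$ let $k(g)$ be the order of $g^m\in P$, so that $g$ has order $mk(g)$. Let $s(g)+1$ be the number of points of $\Omega$ fixed by $g$. A {\em kind} over $\alpha$ is a non-empty set $X$ consisting of all elements of $P\alpha$ with given values of $k$ and $s$. Its {\em density} is $\omega(X)=|X|/|P|$. Kinds are invariant under conjugation in $\Gamma$. Their description below is a concrete instance of Shintani descent \cite{Shi}.

For $\veps=\pm1$ the mapping $w_\veps:z\mapsto z^{\veps r}$ is an element of order $m$ in $W_{\veps^m}$. The automorphism $\alpha$ has two lifts in $W_+$ and two in $W_-$. For each $\veps$, exactly one of these four lies in $\langle w_\veps\rangle$, and we say that it has {\em type} $\veps$. The other two lifts satisfy $w^m=\iota$ and are said to have {\em type} $0$. Thus:
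\begin{equation}\label{e:types}
\begin{array}{l}
\mbox{if $m$ is odd, the lifts in $W_\nu$ have types $\nu$ and $0$;}\\
\mbox{if $m$ is even, the lifts in $W_+$ have types $+$ and $-$, and both in $W_-$ have type $0$.}
\end{array}
\end{equation}
If $w$ has type $\veps=\pm1$ and $T=T_{\veps^m}$, then for $\xi\in T$ we have
\begin{equation}\label{e:norm}
(\xi w)^m=\xi^{1+\veps r+\dots+(\veps r)^{m-1}}=\xi^{\pm|T|/(r-\veps)} .
\end{equation}
This {\em norm} maps $T$ homomorphically onto its subgroup of order $r-\veps$.

\begin{prop}\label{p:kinds}
The kinds over $\alpha$ are the following:
\begin{itemize}
\item[{\rm (a)}] $k=1$ and $s=r$, with density $1/(r^3-r)$ and sign $1$;
\item[{\rm (b)}] $k=p$ and $s=0$, with density $1/r$ and sign $1$;
\item[{\rm (c)}] $s=\pm1$ and $k>1$ a divisor of $r-s$, with density $\varphi(k)/(2(r-s))$. The sign is $(-1)^{(r-s)/k}$ if $p$ is odd, and $1$ if $p=2$.
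\end{itemize}
If $w\in W_\nu$ is a lift of $\alpha$ of type $j$, the proportion of the coset $T_\nu w$ lying in a kind $X$ is $\beta_j(X)$, where
\[ \beta_{\pm1}(X)=\omega(X)\,s(s\pm1),\qquad \beta_0(X)=\begin{cases}1/d & \mbox{if } k=2,\\ 0&\mbox{otherwise.}\end{cases} \]
\end{prop}

\pr Part (a) follows from Lemma \ref{l:90}. If $g^m\ne1$ is semisimple, then $g$ preserves its axis, and relative to this axis $g=\xi w$ with $w$ of some type $\veps=\pm1$. The fixed points of $g$ lie in the axis. There are two of them in $\Omega$ if $\veps=1$ and none if $\veps=-1$, so $s=\veps$. By (\ref{e:norm}), each of the $|P|/(2|T|)$ relevant axes accounts for $|T|\varphi(k)/(r-\veps)$ elements with a given $k>1$, which gives the density in (c). We have $\delta(w)=1$ by Lemma \ref{l:90}, and $\xi$ is a square in $T$ exactly when its norm is a square in the group of order $r-\veps$. This gives the sign.

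For the remaining elements $g^m$ is unipotent, so $g$ fixes exactly one point. Their density is
\[ 1-\frac1{r^3-r}-\sum_{\veps=\pm1}\frac{r-\veps-1}{2(r-\veps)}=\frac1r\ . \]
Up to conjugacy $g$ is $z\mapsto \xi z^\alpha+\zeta$ with $\xi$ of norm $1$. Such a $\xi$ is an $(r-1)$-th power, so $\delta(g)=1$.

The value of $\beta_{\pm1}$ is immediate from (\ref{e:norm}). If $w$ has type $0$, then $(\xi w)^m\in T_\nu\iota$ is an involution. There are $d$ kinds with $k=2$, one of each sign, and the $d$ signs are equally frequent on $T_\nu w$. \ebox

%------------------------------------------------
\section{Singular subgroups}\label{sec:sing}

For $H\le\Gamma$ let $H_0=H\cap P$. Let $\pt(H)$ and $\ax(H)$ be the numbers of points of $\Omega$ and of axes fixed by $H$. We call $H$ {\em singular} if it fixes a point of $\Omega$ or an axis. We call $H$ {\em special} if it is abelian and either $|H_0|=2$, or $p$ is odd and $H_0$ is a four-group.

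If $C_P(H)\ne1$, then $H$ preserves the fixed set of a non-identity element of $C_P(H)$. Hence
\begin{equation}\label{e:free}
C_P(H)=1\quad\mbox{for every non-singular $H$.}
\end{equation}
In particular, special subgroups are singular. The whole enumeration rests on the function
\[ \kappa(H)=\pt(H)\bigl(2-\pt(H)\bigr)+\ax(H)\ . \]

\begin{prop}\label{p:kappa}
We have $\kappa(H)=0$ if $H$ is non-singular, $\kappa(H)=1+|C_P(H)|/d$ if $H$ is special, and $\kappa(H)=1$ for all other $H\le\Gamma$.
\end{prop}

\pr The first assertion is clear, so let $H$ be singular. Put $m=|H:H_0|$ and $q=r^m$. If $H_0=1$, Lemma \ref{l:90} gives $\kappa=(r+1)(1-r)+r^2=1$. For odd $p$, axes correspond bijectively to involutions in $P$, so that $\ax(H)$ is the number of involutions in $C_P(H)$.

Let $H_0=\langle t\rangle$ have order $2$, so that $H$ is special. Suppose first that $p$ is odd. We may assume that $H\le N_\nu$ and that $t$ is $z\mapsto -z$. The image of $H$ in $W_\nu$ avoids $\iota$, so $H=\langle t,g\rangle$ with $g=\xi w_\veps$, where $\xi$ has norm $\pm1$. The mapping $z\mapsto\zeta z$ commutes with $g$ if and only if $\zeta^{r-\veps}=1$, and $z\mapsto \zeta/z$ commutes with $g$ if and only if
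\begin{equation}\label{e:refl}
\zeta^{1-\veps r}=\xi^2 .
\end{equation}
This equation is solvable because $\xi^2$ has norm $1$. Thus $C_P(H)$ is dihedral of order $2(r-\veps)$, and $\ax(H)=r-\veps+1$. As $\pt(H)\in\{0,2\}$, the formula follows.

Suppose next that $p=2$. We may assume that $t$ is $z\mapsto z+1$ and that $H=\langle t,g\rangle$ with $g:z\mapsto z^r+\xi$. Then $\pt(H)=1$, and $C_P(H)$ consists of the $r$ translations by elements of $\GF(r)$. The axes fixed by $t$ are $z^2+z+\zeta$ for $\zeta\in F$. The element $g$ permutes them by $\zeta\mapsto\zeta^r+\xi^2+\xi$, a mapping whose $m$-th power is trivial. By Lemma \ref{l:90} it fixes $r$ elements of $F$. Hence $\kappa=1+r$, as required.

If $p$ is odd and $H_0$ is a four-group, then $\pt(H)=0$ and $C_P(H)\le C_P(H_0)=H_0$. So $\ax(H)=1$ unless $H_0$ is central in $H$. In the latter case $H$ is special and $\kappa=3=1+4/2$.

In all other cases $|H_0|\ge3$, so $\pt(H)\le2$. If $\ax(H)=0$, then $\pt(H)=1$ and $\kappa=1$. If $\ax(H)>0$, we may assume $H\le N_\nu$, and by the cases already excluded $H_0$ contains an element of $T_\nu$ of order at least $3$. This element fixes no other axis. Hence $\ax(H)=1$ and $\pt(H)\in\{0,2\}$, and again $\kappa=1$. \ebox

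From now on a {\em triple} is an ordered triple $(x_1,x_2,x_3)$ of elements of $\Gamma$ with $x_1x_2x_3=1$. It is singular or special if the group $H$ it generates is. Its orbit under conjugation by $P$ has length $|P|/|C_P(H)|$. Proposition \ref{p:kappa} and (\ref{e:free}) therefore give:

\begin{cor}\label{c:mass}
Let a $P$-invariant set of triples contain $dE$ orbits of special triples. Then it contains exactly $\ |P|^{-1}\sum(1-\kappa(H))+E\ $ orbits of non-singular triples, the sum being taken over all triples in the set. \hfill $\Box$
\end{cor}

%------------------------------------------------
\section{Orbits of special triples}\label{sec:spec}

Let $X_1,X_2,X_3$ be kinds, and write $\alpha_i,m_i,r_i,k_i,s_i,\delta_i,\omega_i$ for the data of $X_i$. The kinds are {\em compatible} if $\alpha_1\alpha_2\alpha_3=1$ and $\delta_1\delta_2\delta_3=1$. We assume this, and put $m=\lcm(m_1,m_2,m_3)$ and $q=r^m$.

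If $m$ is even, exactly one of the numbers $m/m_i$ is even, and {\em we index the kinds so that it is $m/m_3$}. This is harmless, since cyclic shifts and the operation $(x_1,x_2,x_3)\mapsto(x_2,x_2^{-1}x_1x_2,x_3)$ permute the kinds without changing $H$.

\begin{prop}\label{p:E}
The number of $P$-orbits of special triples in $X_1\times X_2\times X_3$ is $dE$, where $E=0$ except in the following cases:
\[ \begin{array}{l|l|c}
 & (k_1,k_2,k_3) & E\\ \hline
m\ {\rm odd} & (1,2,2),\ (2,1,2),\ (2,2,1) & 1/d\\
 & (2,2,2) & 1-1/d\\ \hline
m\ {\rm even},\ m_3\ {\rm odd} & (1,1,2) & 1\\
 & (2,2,1) & 1/d\\
 & (2,2,2)\ {\rm with}\ \delta_3=1 & 1/d\\
 & (2,2,2)\ {\rm with}\ \delta_3=-1 & 1\\ \hline
m_3\ {\rm even} & (1,1,1) & 1\\
 & (2,2,2) & 2/d
\end{array} \]
\end{prop}

\pr Commuting triples over $(\alpha_1,\alpha_2,\alpha_3)$ are homomorphisms from $\mathbb Z^2$ to $\Gamma$ lifting a fixed epimorphism $\mathbb Z^2\to Z_m$. After a change of basis in $\mathbb Z^2$ they correspond to commuting pairs $(g,h)$, with $g$ over $z\mapsto z^r$ and $h\in P$. Here $x_i=g^{a_i}h^{b_i}$ for fixed vectors $(a_i,b_i)$, which reduce mod $2$ to the three non-zero vectors. Also $H_0=\langle g^m,h\rangle$.

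Each kind with $k\le 2$ is a single $P$-class. For $k=1$ this is Lemma \ref{l:90}, and for $k=2$ the centraliser found in the proof of Proposition \ref{p:kappa} has order $1/\omega$. The special pairs therefore fall into four families:
\begin{itemize}
\item[(i)] $g^m=1$ and $h$ is an involution in $C_P(g)\cong\PGL(2,r)$: $d$ orbits;
\item[(ii)] $k(g)=2$ and $h=1$: $d$ orbits;
\item[(iii)] $k(g)=2$ and $h=g^m$: $d$ orbits;
\item[(iv)] $p$ is odd, $k(g)=2$, and $h$ is $z\mapsto\zeta/z$ with $\zeta$ as in (\ref{e:refl}): four orbits, two for each sign of $g$.
\end{itemize}

We determine the signs when $p$ is odd. In (i) the two classes of $h$ have opposite signs if $m$ is odd, and both have sign $1$ if $m$ is even. In (ii) and (iii) each sign of $g$ occurs once, and $\delta(h)$ is $1$ and $\delta(g)^m$, respectively. In (iv) the two classes of $h$ differ by a generator of the subgroup of order $r-\veps$ in $T=T_{\veps^m}$. For odd $m$ this subgroup has odd index, so the two classes have opposite signs. For even $m$ the index is even, and we claim that $\delta(h)=-1$. Otherwise $\zeta=\zeta_0^2$ in $T=F^*$, because $q\equiv1$ mod $4$. Then $\xi=\pm\zeta_0^{1-\veps r}$ has norm $1$, contrary to $k(g)=2$.

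It remains to read off the $k_i$ from $m_i=m/\gcd(m,a_i)$ and
\[ x_i^{m_i}=(g^m)^{a_i/\gcd(m,a_i)}\,h^{b_im_i} . \]
If $m$ is odd, these three elements are $g^m$, $h$ and $g^mh$ in a fixed order. Families (i)--(iii) then give the three arrangements of $(1,2,2)$, and (iv) gives $(2,2,2)$. In each case there is one orbit for each compatible choice of signs.

If $m$ is even, then $a_1,a_2,b_3$ are odd and $a_3$ is even. Hence $x_1^{m_1}=x_2^{m_2}=g^m$ and $\delta_3=\delta(h)$. If $m_3$ is even, then $a_3/\gcd(m,a_3)$ is odd, being coprime to $m_3$, and so $x_3^{m_3}=g^m$ too. Then (i) gives $(1,1,1)$, while (ii)--(iv) give two orbits with $(2,2,2)$ for each choice of signs. If $m_3$ is odd, then $x_3^{m_3}$ is a fixed one of $h$ and $g^mh$. Then (i) gives $(1,1,2)$; one of (ii) and (iii) gives $(2,2,1)$, and the other gives $(2,2,2)$ with $\delta_3=1$; and (iv) gives $(2,2,2)$ with $\delta_3=-1$. \ebox

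%------------------------------------------------
\section{Orbits of non-singular triples}\label{sec:count}

We keep the notation of section \ref{sec:spec} and let $c(X_1,X_2,X_3)$ be the number of $P$-orbits of non-singular triples in $X_1\times X_2\times X_3$. For $\veps=\pm1$ put $\veps_i=\veps^{m/m_i}$, and note that $\veps_1\veps_2\veps_3=\veps^m$. Define
\[ \Lambda=(q^3-q)\,\omega_1\omega_2\omega_3,\qquad \tau=\frac{s_1s_2s_3}{q},\qquad Q_\veps=\frac{(1+\veps_1s_1)(1+\veps_2s_2)(1+\veps_3s_3)}{1+\veps^mq}\ . \]
Let $k_i(\veps)=1$ if $X_i$ is as in (a) or (b) of Proposition \ref{p:kinds}, and otherwise let
\[ k_i(\veps)=k_i\Big/\gcd\Bigl(k_i,\ \frac{r_i-\veps_i}{r-\veps}\Bigr) . \]
Let $\pi_\veps$ be the probability that three independent, uniformly chosen roots of unity of orders $k_1(\veps),k_2(\veps),k_3(\veps)$ have product $1$. Working one prime at a time, we see that $\pi_\veps=0$ unless every two of these orders have the same least common multiple $l$, and that then
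\[ \pi_\veps=\frac1{\varphi(l)}\prod\frac{p'-2}{p'-1}\ , \]
the product being over the primes $p'$ dividing all three orders.

Finally, write $[j_1,j_2,j_3]$ for $\beta_{j_1}(X_1)\beta_{j_2}(X_2)\beta_{j_3}(X_3)$, and put
\[ D=\begin{cases}
\frac d2\sum_{\nu=\pm1}(q-\nu)\bigl([\nu,0,0]+[0,\nu,0]+[0,0,\nu]\bigr) & m\mbox{ odd},\\[2pt]
\frac d2(q-1)\bigl([+,-,0]+[-,+,0]\bigr)+d(q+1)\bigl([0,0,0]+[0,0,-]\bigr) & m\mbox{ even},\ m_3\mbox{ odd},\\[2pt]
\frac d2(q-1)\bigl([+,-,-]+[-,+,-]\bigr)+2d(q+1)[0,0,0] & m_3\mbox{ even}.
\end{cases} \]

\begin{thm}\label{t:c}
For compatible kinds, with $E$ as in Proposition \ref{p:E}, the number $c(X_1,X_2,X_3)$ is equal to
\[ \Lambda\left(d(1+\tau)-\frac{\prod_i(s_i^2-1)}{q^2-1}-\frac12\sum_{\veps=\pm1}Q_\veps\bigl(d+(\veps r-1)(1-\tau)\pi_\veps\bigr)\right)-D+E\ . \]
\end{thm}

The proof takes the rest of this section. For a class function $\chi$ and a set $Y$, let $\chi(Y)$ be the mean value of $\chi$ on $Y$. We use the Frobenius formula in the following form.

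\begin{lem}\label{l:Frob}
Let $U_0$ be a normal subgroup of a finite group $U$ with abelian quotient. Let $Y_1,Y_2,Y_3$ be unions of conjugacy classes of $U$, lying in cosets of $U_0$ which generate $U/U_0$ and have product $1$. Suppose that a set $\cal C$ consists of exactly one extension to $U$ of each $U$-invariant irreducible character of $U_0$. Then the number of triples in $Y_1\times Y_2\times Y_3$ with product $1$ is
\[ \frac{|Y_1||Y_2||Y_3|}{|U_0|}\sum_{\chi\in\cal C}\frac{\chi(Y_1)\chi(Y_2)\chi(Y_3)}{\chi(1)}\ . \]
\end{lem}

\pr The Frobenius formula is this expression with $|U|$ in place of $|U_0|$ and with the sum over all irreducible characters of $U$. By Clifford theory \cite[Chapter 6]{Isa}, a character lying over a non-invariant character of $U_0$ is induced from a proper subgroup containing $U_0$. That subgroup is normal, so the character vanishes on some $Y_i$. The other irreducible characters are the products of members of $\cal C$ with the $|U:U_0|$ characters of $U/U_0$, and this multiplication does not alter the summand. \ebox

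The summand is also unchanged if $\chi$ is replaced by $-\chi$.

\subsection{Counting all triples}

Let $K=P\langle\alpha_1,\alpha_2\rangle$ and $L_\veps=T_{\veps^m}\rtimes\langle w_\veps\rangle\le K$. Since $w_\veps^{m/m_i}$ is $z\mapsto z^{\veps_ir_i}$, the lift of $\alpha_i$ in $\langle w_\veps\rangle$ has type $\veps_i$.

The mapping $\lambda(\xi w)=\xi^{|T_{\veps^m}|/(r-\veps)}$ is a homomorphism from $L_\veps$ onto a cyclic group of order $r-\veps$. Let $\Theta_\veps$ be the set of the $r-\veps$ linear characters of $L_\veps$ factoring through $\lambda$. Those with $\theta^2=1$ are the $d$ powers of $\delta$.

For $g\in X_i\cap L_\veps$, equation (\ref{e:norm}) gives $\lambda(g)=(g^{m_i})^{\pm(r_i-\veps_i)/(r-\veps)}$. So $\lambda$ distributes $X_i\cap L_\veps$, if non-empty, uniformly over the elements of order $k_i(\veps)$. Suppose that $Q_\veps\neq0$. Then all $k_i(\veps)$ divide $r-\veps$, and we let $\theta[i]$ be the mean of $\theta$ over the elements of order $k_i(\veps)$ in $\lambda(L_\veps)$. Orthogonality gives
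\begin{equation}\label{e:orth}
\sum_{\theta\in\Theta_\veps}\theta[1]\theta[2]\theta[3]=(r-\veps)\pi_\veps\ ,
\end{equation}
and by compatibility each $\theta$ with $\theta^2=1$ contributes $1$ to this sum.

The function $s$ is an irreducible character of $K$, as $K$ is $2$-transitive on $\Omega$. Let $s_\veps(g)=\veps^{m/m(g)}s(g)$, where $m(g)$ is the order of the Galois part of $g$. The factor $\veps^{m/m(g)}$ is constant if $m$ is odd and is a linear character if $m$ is even. Thus $s_\veps$ is a non-trivial irreducible character up to sign. Following the Brauer--Suzuki construction of exceptional characters \cite[Chapter 7]{Isa}, for $\theta\in\Theta_\veps$ with $\theta^2\ne1$ we put
\[ R_\theta=1+s_\veps+I_\theta,\qquad I_\theta={\rm Ind}_{L_\veps}^K(\theta-1) . \]

The function $\theta-1$ is supported on the elements of $L_\veps$ with $k>1$. By section \ref{sec:kinds}, the conjugates of these are exactly the elements of $K$ with $s_\veps=1$. Anything in $K$ that conjugates such an element of $L_\veps$ into $L_\veps$ preserves the axis, and so lies in $L_\veps\cup L_\veps\iota$. Hence $I_\theta=\theta+\theta^{-1}-2$ on these elements, and $I_\theta=0$ outside their conjugates. Frobenius reciprocity yields
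\[ \langle I_\theta,1+s_\veps\rangle=\langle\theta-1,2\rangle=-2,\qquad \langle I_\theta,I_\theta\rangle=\langle\theta-1,\theta+\theta^{-1}-2\rangle=3 . \]
So $R_\theta$ has norm $2-4+3=1$ and is irreducible up to sign. Moreover $R_\theta(1)=1+\veps^mq$ and $R_\theta(X_i)=(1+\veps_is_i)\theta[i]$, the latter being read as $0$ if $\veps_is_i=-1$.

Recall the irreducible characters of $P$. They are $\delta^j$ and $\delta^js$ for $0\le j<d$, together with one character of degree $q+\nu$ for each pair $\{\chi,\chi^{-1}\}$ of characters of $T_\nu$ with $\chi^2\neq1$. After multiplication by $\nu$, this last character equals $\chi+\chi^{-1}$ on $T_\nu{\setminus}\{1\}$, $0$ on $T_{-\nu}{\setminus}\{1\}$, and $1$ on unipotent elements. It is $K$-invariant exactly when $\chi^{\veps r}=\chi$ for some $\veps$. In that case $\veps$ is unique, $\veps^m=\nu$, and $\chi$ is the restriction of a unique $\theta\in\Theta_\veps$. The character is then the restriction of $\nu R_\theta$.

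Lemma \ref{l:Frob} therefore applies to $(K,P)$, with $\cal C$ consisting of $\delta^j$, $\delta^js$, and one $\pm R_\theta$ for each pair $\{\theta,\theta^{-1}\}$. By (\ref{e:orth}),
\begin{equation}\label{e:all}
\frac1{|P|}\sum 1=\Lambda\Bigl(d(1+\tau)+\frac12\sum_{\veps}Q_\veps\bigl((r-\veps)\pi_\veps-d\bigr)\Bigr) .
\end{equation}
Here and below, the sum on the left is over all triples in $X_1\times X_2\times X_3$.

\subsection{Counting fixed points}

Let $B$ be the stabiliser of $\infty$ in $K$. The group $B\cap P$ has order $q(q-1)$. Its irreducible characters are those inflated from $T_+$, and one of degree $q-1$ which extends to $B$ as $s-1$. In Lemma \ref{l:Frob} we may thus take for $\cal C$ the character $s-1$ and the inflations of the members of $\Theta_+$.

We have $|X_i\cap B|=|X_i|(1+s_i)/(q+1)$, and the mean of $\theta$ on this set is $\theta[i]$. Indeed, if $s_i=1$, the set is the disjoint union of $q$ conjugates of $X_i\cap L_+$. In cases (a) and (b) of Proposition \ref{p:kinds}, its elements have linear parts of norm $1$. As there are $q+1$ points, we obtain
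\begin{equation}\label{e:pt}
\frac1{|P|}\sum\pt(H)=\Lambda\Bigl(Q_+(r-1)\pi_++\frac{\prod_i(s_i^2-1)}{q^2-1}\Bigr) .
\end{equation}

\subsection{Counting fixed axes}

If $H$ fixes an axis, its image in the corresponding group $W_\nu$ either contains $\iota$ or equals $\langle w_\veps\rangle$ for some $\veps$ with $\veps^m=\nu$. We write $\ax=\ax_0+\ax_++\ax_-$ accordingly. The axes counted by $\ax_+$ are the pairs of fixed points in $\Omega$, so $\pt(\pt-1)=2\ax_+$ and
\begin{equation}\label{e:split}
\kappa=\pt-\ax_++\ax_-+\ax_0\ .
\end{equation}

Apply Lemma \ref{l:Frob} to $L_\veps$ and $T=T_{\veps^m}$, with ${\cal C}=\Theta_\veps$. It shows that $L_\veps$ contains $|T|^2[\veps_1,\veps_2,\veps_3](r-\veps)\pi_\veps$ of our triples. There are $|P|/(2|T|)$ axes to consider, and $\prod_i s_i(s_i+\veps_i)=q(q+\veps^m)\tau Q_\veps$. Hence
\begin{equation}\label{e:axe}
\frac1{|P|}\sum\ax_\veps(H)=\frac12\Lambda\tau Q_\veps(r-\veps)\pi_\veps\ .
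\end{equation}

For each $\nu$ there are four ways to lift $(\alpha_1,\alpha_2,\alpha_3)$ to $W_\nu$ with product $1$. Consider one of them, of types $(j_1,j_2,j_3)$, which lies in no $\langle w_\veps\rangle$. It generates $(N_\nu\cap K)/T_\nu$. The invariant characters of $T_\nu$ are now just the powers of $\delta$, because $\iota$ inverts $T_\nu$. By Lemma \ref{l:Frob} there are $d|T_\nu|^2[j_1,j_2,j_3]$ of our triples over these lifts. They contribute $\frac d2(q-\nu)[j_1,j_2,j_3]$ to $|P|^{-1}\sum\ax_0(H)$.

The possible types follow from (\ref{e:types}). For odd $m$ they are the three arrangements of $(\nu,0,0)$. For even $m$ and $\nu=+1$ we discard the two triples of lifts lying in $\langle w_+\rangle$ and $\langle w_-\rangle$. This leaves $(+,-,j)$ and $(-,+,j)$, with $j=0$ if $m_3$ is odd and $j=-1$ if $m_3$ is even. For even $m$ and $\nu=-1$ we get $(0,0,0)$ and $(0,0,-)$ twice each if $m_3$ is odd, and $(0,0,0)$ four times if $m_3$ is even. Therefore $|P|^{-1}\sum\ax_0(H)=D$.

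Substituting this and (\ref{e:all})--(\ref{e:axe}) into Corollary \ref{c:mass} proves Theorem \ref{t:c}. \ebox

%------------------------------------------------
\section{Enumeration of hypermaps of a given type}\label{sec:type}

From now on $n\ge2$. For a divisor $e$ of $n$ let $P_e=\PGL(2,p^e)\le P$ and
\[ \Gamma_e=C_\Gamma(\gamma^e)=P_e\rtimes\langle\gamma\rangle . \]
Restriction to the subfield maps $\Gamma_e$ onto $\PG(2,p^e)$, and is injective on each coset of $P_e$.

\begin{lem}\label{l:sub}
A subgroup $H$ of $\Gamma_e$ is singular if and only if its image in $\PG(2,p^e)$ is singular.
\end{lem}

\pr A point or axis over the subfield is also one over $F$, which proves one implication. Conversely, let $H$ be singular. If $H_0=1$, the image is cyclic, and cyclic groups are singular by Lemma \ref{l:90} and (\ref{e:free}). If $H_0\ne1$, it suffices to show that $H$ preserves the fixed set of some non-identity element of $H_0\le P_e$, since that set is a point or axis over the subfield.

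This is clear if $H_0$ is cyclic, as all its non-identity elements have the same fixed set. Suppose that $H_0$ is not cyclic. If $H$ fixes a point, then $H_0$ contains a unipotent element fixing that point. If $H$ fixes an axis, then $H_0$ contains a semisimple element with that axis. \ebox

We use Dickson's classification \cite{Dic} in the following form for $P$; see also \cite{COT,Fab}. A subgroup of $P$ fixes a point, or is cyclic or dihedral, or is isomorphic to $A_4$ or $S_4$ with $p$ odd, or is isomorphic to $A_5$, or is conjugate to $\PSL(2,p^e)$ or $P_e$ with $e\mid n$ and $p^e\ge4$. The last two groups have normaliser $P_e$. Subgroups $A_5$ exist exactly when $5$ divides $|P|$; they form one class and are self-normalising if $p\ne5$. For odd $p$ the four-groups in $S$ form one $P$-class, with normaliser $S_4$.

We call $q$ {\em exceptional} if $q=p^2$ with $p$ odd and $p\equiv\pm2$ mod $5$.

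\begin{prop}\label{p:gen}
The non-singular subgroups $H$ with $C_\Gamma(H)=1$ are the subgroups containing $S$ and, if $q$ is exceptional, the conjugates of two further groups $A\cong A_5$ and $N_\Gamma(A)\cong S_5$. These satisfy $SA=\Sigma_1(q)$ and $SN_\Gamma(A)=\Sigma_2(q)$.
\end{prop}

\pr Subgroups containing $S$ have both properties. Conversely, let $H$ have them. Then $H$ is not conjugate into any $\Gamma_e$ with $e<n$. By Lemma \ref{l:90}, $H_0\ne1$. Also, $H_0$ is not cyclic, is not dihedral of order at least $6$, and fixes no point, since in each of these cases it would determine a point or an axis fixed by $H$.

Suppose that $p$ is odd and $H_0$ is a four-group, $A_4$ or $S_4$. Then $H$ normalises a four-group $V$ and permutes its three involutions transitively. They have equal signs and product $1$, so $V\le S$. We may assume $V\le\PSL(2,p)$. Then $N_\Gamma(V)=N_{P_1}(V)\times\langle\gamma\rangle\le\Gamma_1$, a contradiction.

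If $H_0$ is $\PSL(2,p^e)$ or $P_e$ with $p^e\ge4$, then $H\le N_\Gamma(H_0)=\Gamma_e$. So $e=n$ and $S\le H$.

There remains $H_0=A\cong A_5$ with $p\ne2,5$. If $p\equiv\pm1$ mod $5$, we may assume $A\le P_1$, and then $N_\Gamma(A)=A\times\langle\gamma\rangle\le\Gamma_1$, a contradiction. So $p\equiv\pm2$ mod $5$, $n$ is even, and we may assume $A\le P_2$. By the Frattini argument $N_{\Gamma_2}(A)$ maps onto $\langle\gamma\rangle$, so it is all of $N_\Gamma(A)$. This forces $n=2$ and $|N_\Gamma(A)|=120$.

For such $q$, an element $g\ne1$ centralising $A$ would be an involution outside $P$. By Lemma \ref{l:90} it would put a conjugate of $A$ in $P_1$, whose order is prime to $5$. Hence $C_\Gamma(A)=1$ and $N_\Gamma(A)\cong S_5$. The transpositions of this group have sign $1$, by Lemma \ref{l:90}. Finally, $A$ is non-singular because stabilisers of points and axes are soluble. \ebox

\begin{thm}\label{t:type}
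Let $q=p^n$ with $n\ge2$, let $S\le G\le\Gamma$, and let $\ell_1,\ell_2,\ell_3$ be positive integers. For $e\mid n$ let $h(e)$ be the sum of the numbers $c(X_1,X_2,X_3)$ of Theorem \ref{t:c}, evaluated in $\PG(2,p^e)$. The sum runs over all $\alpha_1,\alpha_2,\alpha_3\in\Aut(F)$ with product $1$, and all compatible kinds $X_i$ over their restrictions to $\GF(p^e)$, such that
\begin{itemize}
\item[{\rm 1.}] $\lcm(|\alpha_i|,\,m_ik_i)=\ell_i$ for $i=1,2,3$, and
\item[{\rm 2.}] the three pairs $(\delta_i^{\,n/e},\alpha_i)$ generate $G/S$.
\end{itemize}
Then the number of orientably-regular hypermaps of type $(\ell_1,\ell_2,\ell_3)$ on $G$ is
\[ \frac1n\sum_{e\mid n}\mu(n/e)h(e)-\Delta\ . \]
Here $\Delta=0$ unless $q$ is exceptional and $G=\Sigma_j(q)$ with $j\in\{1,2\}$. In that case $\Delta$ is the number of hypermaps of the same type on $\Sigma_j(4)$, given by the same formula for $q=4$.
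\end{thm}

\pr Let $\cal O$ be the set of $P$-orbits of non-singular triples in $\Gamma$ which have orders $\ell_1,\ell_2,\ell_3$ and satisfy $SH=G$. The group $\Gamma/P\cong\langle\gamma\rangle$ acts on $\cal O$, and the stabiliser of an orbit is the image of $C_\Gamma(H)$.

An orbit is thus fixed by $\gamma^e$ exactly when some $g\in P\gamma^e$ centralises $H$. By (\ref{e:free}) such a $g$ satisfies $g^{n/e}=1$, so it is $P$-conjugate to $\gamma^e$ by Lemma \ref{l:90}. Hence the orbits fixed by $\gamma^e$ are those containing a triple from $\Gamma_e$. If $g\in P$ conjugates one non-singular triple of $\Gamma_e$ to another, then the commutator of $g$ and $\gamma^e$ centralises one of them, and (\ref{e:free}) gives $g\in P_e$. So the fixed orbits correspond bijectively to $P_e$-orbits of the relevant triples in $\Gamma_e$.

For fixed Galois parts $\alpha_i$, restriction identifies these with $P_e$-orbits of non-singular triples in $\PG(2,p^e)$, by Lemma \ref{l:sub}. An element of $\Gamma_e$ over $\alpha_i$ with image in $X_i$ has order $\lcm(|\alpha_i|,m_ik_i)$, and its sign in $\Gamma$ is $\delta_i^{\,n/e}$. Therefore $\gamma^e$ fixes exactly $h(e)$ members of $\cal O$.

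By M\"obius inversion, $\langle\gamma\rangle$ has $\frac1n\sum_{e\mid n}\mu(n/e)h(e)$ regular orbits on $\cal O$. These are the $\Gamma$-orbits of our triples with $C_\Gamma(H)=1$. By Proposition \ref{p:gen} such a triple generates $G$, or else $q$ is exceptional and it generates a conjugate of $A$ or of $N_\Gamma(A)$. The $\Gamma$-orbits of the latter sort correspond to $S_5$-orbits of generating triples of $A_5=\Sigma_1(4)$ or $S_5=\Sigma_2(4)$, and so there are $\Delta$ of them. Since $\Aut(G)=\Gamma$, the result follows. \ebox

%------------------------------------------------
\section{Enumeration of maps and hypermaps of all types}\label{sec:total}

To sum over all types it is easiest to return to Corollary \ref{c:mass}. In the following three counts $q$ may be any prime power, and $a,a^\pm,b$ are the expressions from the Introduction, evaluated at $u=q$.

Prescribe the Galois parts and the signs of $x_1,x_2,x_3$, compatibly, and require $x_3$ to lie in a union $Z$ of kinds. Let $U_1$ and $U_2$ be the stabilisers in $\Gamma$ of a point and of an ordered pair of distinct points. Each $U\in\{\Gamma,U_1,U_2,N_+,N_-\}$ satisfies $US=\Gamma$, so an element of $Z\cap U$ extends to $|U\cap P|/d$ of our triples in $U$. Since $1-\kappa=1-\pt+\pt(\pt-1)-\ax$, the number of $P$-orbits of non-singular triples is
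\begin{equation}\label{e:tot}
\frac1d\Bigl(|Z|-|Z\cap U_1|+|Z\cap U_2|-|Z\cap N_+|-|Z\cap N_-|\Bigr)+E ,
\end{equation}
where $dE$ is the number of orbits of special triples with the prescribed data. Call the signs {\em positive} if all three are $1$. Without a restriction on $x_3$, the families (i)--(iv) of section \ref{sec:spec} give three special orbits if $p=2$. For odd $p$ they give four special orbits for positive signs, and two for each other choice of signs.

\medskip
\noindent{\em No restriction on $x_3$.} Here $|Z\cap U|=|U\cap P|/d$, and (\ref{e:tot}) equals $(q^3-q^2-3q-1)/d^2+E$. For a power $u$ of $p$ put
\[ v=u^3-u^2-3u+2d,\qquad v^-=(v-1)/4,\qquad v^+=v^-+1, \]
except that $v^+=v$ if $p=2$. With $u=q$, the count is $v^+$ for positive signs and $v^-$ for each other choice. The total over all signs is $v$.

\medskip
\noindent{\em The element $x_3$ is an involution in $P$.} We must omit the special orbits with $x_3=1$, of which there is one for each sign of $x_1$. If $p=2$, then (\ref{e:tot}) is
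\[ (q^2-1)-(q-1)+0-(q-1)-(q+1)+2=a . \]
If $p$ is odd, then $Z$ is the class of involutions with $s=s_3=(-1)^{(q-1)/2}\delta_3$. We have
\[ |Z|=\tfrac12q(q+s_3),\quad |Z\cap U_1|=\tfrac12q(1+s_3),\quad |Z\cap U_2|=\tfrac12(1+s_3), \]
and $|Z\cap N_+|+|Z\cap N_-|=q+1$. So (\ref{e:tot}) equals $(q^2-3q-1+s_3)/4+E$. Here $E=3/2$ if $\delta_1=\delta_2=1$, $E=1/2$ if $\delta_1=\delta_2=-1$, and $E=1$ if $\delta_1\ne\delta_2$. The first two cases give $a^+$ and $a^-$, and the total over all signs is $a$.

\medskip
\noindent{\em The element $x_3$ is an involution outside $P$.} Now $q=y^2$ for an integer $y$, and by Lemma \ref{l:90} the set $Z$ is the class of the involutory field automorphism $\sigma$, of sign $1$. This automorphism fixes $y+1$ points and $y^2$ axes, all with $\nu=+1$. The five cardinalities in (\ref{e:tot}) are therefore $y(y^2+1)$, $y(y+1)$, $y+1$, $2y$ and $0$. In Proposition \ref{p:E}, an entry $k_i=1$ with $m_i$ even occurs only in the rows $(1,1,2)$ and $(1,1,1)$, where the signs are positive and $E=1$. The count is thus $b+1$ if $\delta_1=1$, and $b$ if $\delta_1=-1$.

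\begin{thm}\label{t:total}
Let $q=p^n$ with $n\ge2$, and let $G$ be $\Sigma_m(q)$, $\Pi_m(q)$ or $M_m(q)$. The number of orientably-regular maps on $G$ is as stated in the Introduction. The number of orientably-regular hypermaps on $G$ is
\[ \frac{J(m)}n\sum_{e\mid n}\mu(n/e)\tilde h_G(e)-\tilde\Delta\ , \]
where $J(m)=m^2\prod_{p'\mid m}(1-p'^{\,-2})$, the product being over primes, and $\tilde h_G(e)$ is evaluated at $u=p^e$ as follows:
\begin{itemize}
\item for $\Sigma_m(q)$ it is $v^+$ if $n/e$ is odd, and $v$ if $n/e$ is even;
\item for $\Pi_m(q)$ with $n/e$ odd it is $3v^-$ if $m$ is odd, and $2v^-$ if $m$ is even;
\item for $M_m(q)$ with $n/e$ odd it is $v^-$;
\item in the remaining cases it is $0$.
\end{itemize}
For exceptional $q$ we have $\tilde\Delta=19$ if $G=\Sigma_1(q)$ and $\tilde\Delta=57$ if $G=\Sigma_2(q)$. Otherwise $\tilde\Delta=0$.
\end{thm}

\pr We sum Theorem \ref{t:type} over types, using the three counts over $\GF(p^e)$. If $n/e$ is even, all elements of $\Gamma_e$ have sign $1$ in $\Gamma$. So only $\Sigma_m(q)$ receives a contribution, and it receives one from every choice of signs over the subfield. If $n/e$ is odd, the signs over the two fields agree.

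For hypermaps there are $J(m)$ generating pairs $(\alpha_1,\alpha_2)$ of $Z_m$. Positive signs give $\Sigma_m(q)$. For odd $p$ the other three choices give $\Pi_m(q)$, except that for even $m$ exactly one of them defines a character of $Z_m$ and gives $M_m(q)$.

For maps with $\alpha_3=1$ there are $\varphi(m)$ choices of $\alpha_1$. The signs $(\delta_1,\delta_2)=(1,1)$ give $\Sigma_m(q)$. The signs $(-1,-1)$ give $M_m(q)$ for even $m$ and $\Pi_m(q)$ for odd $m$. Unequal signs give $\Pi_m(q)$.

For maps with $\alpha_3=\sigma$ we need $|\langle\alpha_1,\sigma\rangle|=m$. There are $2\varphi(m)$ choices of $\alpha_1$ if $m\equiv2$ mod $4$, $\varphi(m)$ choices if $4\mid m$, and none if $m$ is odd. The sign $\delta_1=1$ gives $\Sigma_m(q)$. The sign $\delta_1=-1$ gives $\Pi_m(q)$ if $m\equiv2$ mod $4$, and $M_m(q)$ if $4\mid m$. If $n/e$ is odd, the third count applies. If $n/e$ is even, $\sigma$ is trivial on $\GF(p^e)$, and the image of $x_3$ is an involution in $P_e$ because cyclic groups are singular. The second count then applies and gives $a$.

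Adding these contributions yields $\varphi(m)h_G(e)$. The values of $\Delta$ and $\tilde\Delta$ are obtained by putting $q=4$ in the formulae. \ebox

%------------------------------------------------
\section{Maps on the twisted linear fractional groups}\label{sec:tw}

Let $G=M(r^2)=M_2(r^2)$ with $r=p^f$ odd. By Lemma \ref{l:90} all involutions of $G$ lie in $S$. Hence both rotations $x,y$ of a map on $G$ lie over $\sigma$, have sign $-1$, and have even order. We say that $k$ is {\em admissible} for an odd number $u$ if $(u-\veps)/k$ is an odd integer for some $\veps=\pm1$. This $\veps$ is then unique, and $k$ is even.

\begin{thm}\label{t:tw}
There are no orientably-regular maps of type $(4,4)$ on $M(r^2)$. For $(k,\ell)\ne(2,2)$, the number of those of type $(2k,2\ell)$ is
\[ \frac1{2f}\sum_{j\mid f,\ f/j\ {\rm odd}}\mu(f/j)\,c_{k\ell}(p^j) . \]
Here $c_{k\ell}(u)=0$ unless $k$ and $\ell$ are both admissible for $u$, say with $\veps$ and $\veps'$, and then
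\[ c_{k\ell}(u)=\frac{\varphi(k)\varphi(\ell)}4(u+\veps)(u+\veps')-\begin{cases}\varphi(k)(\veps u+1)/2&\mbox{if }k=\ell,\\ 0&\mbox{if }k\ne\ell.\end{cases} \]
The number is positive if and only if $k$ and $\ell$ are both admissible for $r$.
\end{thm}

\pr The triangle group of type $(4,4,2)$ is soluble, which gives the first claim. In Theorem \ref{t:type} only the divisors $e=2j$ with $f/j$ odd contribute. Let $u=p^j$. By Proposition \ref{p:kinds} we need $k$ and $\ell$ admissible for $u$, and then the kinds are unique, with $s_1=\veps$, $s_2=\veps'$ and $s_3=1$. We have $E=0$ and
\[ \Lambda=\frac{u^2(u^2+1)\varphi(k)\varphi(\ell)}{8(u-\veps)(u-\veps')},\qquad \tau=\frac{\veps\veps'}{u^2}\ . \]
If $\veps\ne\veps'$, then $Q_+=Q_-=0$ and $D=\varphi(k)\varphi(\ell)/2$. If $\veps=\veps'$, then $Q_\veps=8/(u^2+1)$, $Q_{-\veps}=0$ and $D=0$. In this case $k_3(\veps)=1$, so $\pi_\veps$ is $1/\varphi(k)$ for $k=\ell$ and $0$ for $k\neq\ell$. In both cases Theorem \ref{t:c} gives the stated value $c_{k\ell}(u)$.

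A number admissible for $u$ is admissible for every odd power of $u$, so admissibility for $r$ is necessary. For sufficiency, note that a non-zero $c_{k\ell}(u)$ lies between $C(u-1)^2$ and $C(u+1)^2$, where $C=\varphi(k)\varphi(\ell)/4$. The terms with $j<f$ have $3\le u\le r^{1/3}$. If there are any, their total is at most $Cr^{1/3}(r^{1/3}+1)^2\le2Cr<C(r-1)^2$, and so the term with $j=f$ dominates. \ebox

One family of types missing from all the twisted groups was found in \cite{EHS}. We can now list all the types that occur.

\begin{cor}
A type $(k,\ell)$ occurs on some group $M(r^2)$ if and only if $k$ and $\ell$ are multiples of $4$, not both equal to $4$, and either $\gcd(k,\ell)=4$ or $k$ and $\ell$ are divisible by the same highest power of $2$. Each such type occurs for infinitely many primes $r$.
\end{cor}

\pr Let $k=2k'$ and $\ell=2\ell'$, with $k',\ell'$ admissible for $r$. If the two values of $\veps$ agree, then $k'$ and $\ell'$ have the same $2$-part. If they differ, then $\gcd(k',\ell')=2$.

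Conversely, if $k',\ell'$ are even with the same $2$-part, take $r\equiv1+l$ mod $2l$, where $l=\lcm(k',\ell')$. Otherwise we may assume that $4\mid k'$ and that $\ell'/2$ is coprime to $k'$. Then take $r\equiv1+k'$ mod $2k'$ and $r\equiv-1$ mod $\ell'/2$. In both cases $k'$ and $\ell'$ are admissible for $r$, and Dirichlet's theorem supplies infinitely many such primes. \ebox

A map is {\em positively self-dual} if an automorphism of $G$ interchanges $x$ and $y$, and {\em negatively self-dual} if one interchanges $x$ and $y^{-1}$. The computations in \cite{EHS} for $r\le19$ suggested the following.

\begin{prop}
Every negatively self-dual orientably-regular map on $M(r^2)$ is positively self-dual.
\end{prop}

\pr We may assume that $t=xy$ is represented by the diagonal matrix with entries $-1,1$. Write $x=A\sigma$ with $A=(a_{ij})$, so that $y^{-1}=tx$. Non-singularity gives $a_{12}a_{21}\ne0$ and $(a_{11},a_{22})\ne(0,0)$. Put
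\[ \rho=a_{11}a_{11}^\sigma+a_{22}a_{22}^\sigma,\qquad \rho'=a_{12}a_{21}^\sigma+a_{21}a_{12}^\sigma . \]
The natural matrices for $x^2$ and $(tx)^2$ have the same determinant and have traces $\rho+\rho'$ and $\rho-\rho'$. All these quantities lie in $\GF(r)$.

An automorphism interchanging $x$ and $y^{-1}$ has trivial square, so it is conjugation by an element of $P\langle\sigma\rangle$. Comparing the ratios of squared trace to determinant, we get $(\rho+\rho')^2=(\rho-\rho')^2$, that is, $\rho\rho'=0$. Let $h=C\sigma$, where
\[ C=\begin{pmatrix}a_{11}&0\\0&-a_{22}\end{pmatrix}\ \mbox{ if }\rho=0,\qquad C=\begin{pmatrix}0&a_{12}\\-a_{21}&0\end{pmatrix}\ \mbox{ otherwise.} \]
In both cases $C$ is invertible, $h^2=t$, and $AC^{-1}$ has trace zero. So $xh^{-1}$ is an involution, and hence so is its conjugate $g=h^{-1}x$. Now $x=hg$ and $y=x^{-1}t=gh$, and conjugation by $g$ interchanges them. \ebox

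%------------------------------------------------
\section{Remarks}\label{sec:rem}

As a second illustration of Theorem \ref{t:type}, take maps on $G=\PG(2,2^n)$ with $n>1$ odd. Both rotations lie over generators of $\Aut(F)$, so the relevant kinds have $r=2$ and $k\in\{1,2,3\}$. With $u=2^e$, Theorem \ref{t:c} gives the symmetric array
\[ \bigl(c^{ij}(u)\bigr)_{1\le i,j\le3}=\frac{u-2}{36}\begin{pmatrix}u-8&3(u-8)&2(u+1)\\3(u-8)&9u&6(u+1)\\2(u+1)&6(u+1)&4(u+1)\end{pmatrix}, \]
whose entries add up to $(u-1)(u-2)$. The number of maps of type $(k,\ell)$ is
\[ \frac{\varphi(n)}n\sum_{e\mid n}\mu(n/e)\sum c^{ij}(2^e), \]
the inner sum being over those $i,j$ with $\lcm(n,ei)=k$ and $\lcm(n,ej)=\ell$. The case of prime $n$ is the one treated in \cite{Fe+}.

The formulae can be compared with known data. Summing Theorem \ref{t:tw} over $k=\ell$, separately for $\veps=1$ and $\veps=-1$, reproduces all the computer counts of maps with equal rotation orders in \cite[Table 1]{EHS}. For $q=9$, Theorem \ref{t:total} gives $3$, $5$, $21$, $7$ and $22$ maps on $A_6$, $S_6$, $\PGL(2,9)$, $M(9)$ and $\PG(2,9)$, respectively, and it gives Hall's number $53$ of hypermaps on $A_6$ \cite{Hal}.

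If $m\ge3$, every map counted here is chiral. Indeed, $\Gamma$ acts trivially on $G/S$, so an automorphism inverting both rotations can exist only if $G/S$ has exponent at most $2$. For $m=1$ all the maps are reflexible \cite{CPS}, and for $M_2(q)$ the reflexible ones were counted in \cite{EHS}. We have not separated the reflexible maps from the chiral ones for the two remaining families, $\Sigma_2(q)$ and $\Pi_2(q)$.

\end{document}
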